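\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\mathbf{S}^+}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Gaussian Comparisons by Reversing a Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, direct proof of the Gaussian comparison theorem of Aras and Courtade, for arbitrary dimensions and correlation constraints. The proof runs a heat flow on each marginal and then reverses the flows jointly, using subadditivity of entropy to control each step. It needs no Brascamp--Lieb inequality, duality or minimax theorem. It also shows that a single choice of Gaussians serves for all linear maps, weights and constraints.
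\end{abstract}

\section{Introduction}

Many sharp entropy inequalities on Euclidean space assert that Gaussians are the worst case among inputs of prescribed entropy. The Shannon--Stam entropy power inequality (EPI) \cite{Stam} can be read in this way, as can the inequality of Zamir and Feder \cite{ZF}. The latter says that
\begin{align}
h(BX)\geq h(BZ)\qquad\mbox{for every linear map $B$} \label{eq:ZF}
\end{align}
whenever $X$ has independent scalar coordinates and $Z$ has independent Gaussian coordinates with the same entropies. Aras and Courtade \cite{AC} proved a far-reaching comparison of this kind, stated as Theorem \ref{thm:AC} below. It allows vector inputs, several linear maps, and a prescribed amount of dependence. Its consequences include the Brunn--Minkowski, Brascamp--Lieb, Barthe and Anantharam--Jog--Nair inequalities.

The proof in \cite{AC} starts from the forward-reverse Brascamp--Lieb theorem \cite{LCCV,CL}. It adds a doubling argument and the entropic central limit theorem to treat extremizers, Fenchel duality and matrix geometric means to obtain geodesic convexity, and two minimax theorems. Short proofs are known for particular consequences: see \cite{RZ} for \eqref{eq:ZF}, \cite{Courtade19} for the Anantharam--Jog--Nair inequality \cite{AJN}, and \cite{Zhang} for the geometric case of the forward-reverse inequality. Ammari, Nakamura and Tsuji \cite{ANT} have recently developed related comparisons for Gaussian relative entropy. We are not aware of an earlier direct proof of the full theorem.

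Our purpose is to give one. We show that \eqref{eq:ZF} itself holds in the general setting: for suitable Gaussian marginals, every coupling $Z$ is matched by a coupling $X$ of the given marginals that satisfies \eqref{eq:ZF}. Weights and correlation constraints then require no work. The coupling is built from two elementary lemmas, and none of the tools used in \cite{AC} and listed above is needed.

Several ideas in the construction have a history. Smoothing each input at a rate set by its current law goes back to the proof of the EPI by Stam and Blachman \cite{Stam,Blachman}. Couplings made by driving time-reversed heat flows with correlated noise were used by Lehec \cite{Lehec}, in the spirit of Borell \cite{Borell}; see also \cite{CL,Courtade26}. Alternating backward transport with fresh noise is a known device in sampling from diffusion models \cite{Karras}. What we add is a pair of choices that fit together. The smoothing rate is the inverse Fisher information \emph{matrix}, and the fresh noise copies the correlations of the preceding displacement.

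Section \ref{sec:main} contains the statements, and Section \ref{sec:proof} the complete proof. Section \ref{sec:app} recovers Gaussian optimality in the forward-reverse inequality as a corollary, and Section \ref{sec:closing} collects some final comments.

\section{Main Result}\label{sec:main}

We adopt the notation of \cite{AC}. All random vectors below take values in Euclidean spaces and have finite second moments. The entropy $h(X)=-\int p\log p$ of a vector with density $p$ therefore lies in $[-\infty,\infty)$, and we set $h(X)=-\infty$ when there is no density. Write $X\in\mathcal{P}(E)$ if $X$ takes values in $E$ and has finite entropy, and $X\in\mathcal{G}(E)$ if it is also Gaussian.

Fix an orthogonal sum $E_0=\oplus_{i=1}^k E_i$, and for $S\subset\{1,\dots,k\}$ let $\pi_S$ be the projection onto $\oplus_{i\in S}E_i$. Given $X_i\in\mathcal{P}(E_i)$, the set $\Pi(X_1,\dots,X_k)$ of couplings consists of the random vectors in $E_0$ whose $i$th component has the law of $X_i$ for every $i$. The $S$-correlation of a coupling $X$ is
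$$
I_S(X):=\sum_{i\in S}h(X_i)-h(\pi_S X),\qquad I_\emptyset(X):=0.
$$
For $\nu:2^{\{1,\dots,k\}}\to[0,+\infty]$, let $\Pi(X_1,\dots,X_k;\nu)$ be the set of couplings with $I_S(X)\leq\nu(S)$ for all $S$. Finally, $\mathbf{d}=(d_j)_{j=1}^m$ denotes positive weights, and $\mathbf{B}=(B_j)_{j=1}^m$ arbitrary linear maps from $E_0$ into Euclidean spaces $E^j$.

\begin{theorem}[Aras--Courtade {\cite[Theorem 1]{AC}}]\label{thm:AC}
Let $\mathbf{d}$, $\mathbf{B}$, $\nu$ and $X_i\in\mathcal{P}(E_i)$, $1\leq i\leq k$, be given. Then one can find $Z_i\in\mathcal{G}(E_i)$ such that $h(Z_i)=h(X_i)$ for all $i$ and
\begin{align}
\max_{X\in\Pi(X_1,\dots,X_k;\nu)}\sum_{j=1}^m d_j h(B_jX)\geq \max_{Z\in\Pi(Z_1,\dots,Z_k;\nu)}\sum_{j=1}^m d_j h(B_jZ). \label{eq:AC}
\end{align}
Both maxima are attained.
\end{theorem}

We deduce this from a stronger statement, in which $\mathbf{d}$, $\mathbf{B}$ and $\nu$ do not appear.

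\begin{theorem}\label{thm:main}
Given $X_i\in\mathcal{P}(E_i)$, $1\leq i\leq k$, there are $Z_i\in\mathcal{G}(E_i)$ with $h(Z_i)=h(X_i)$ and the following property. For each $Z\in\Pi(Z_1,\dots,Z_k)$ there is $X\in\Pi(X_1,\dots,X_k)$ such that
\begin{align}
h(BX)\geq h(BZ)\qquad\mbox{for all $r\geq 1$ and all linear maps $B:E_0\to\R^r$.} \label{eq:main}
\end{align}
\end{theorem}

Two special cases illustrate the order of the quantifiers.

\begin{example}[Zamir--Feder inequality for vectors]
Let $Z$ be the independent coupling. Taking $B=\id$ gives $h(X)\geq\sum_i h(X_i)$, which forces $X$ to be the independent coupling too. Thus \eqref{eq:ZF} holds for independent components of any dimensions, with one $Z$ for all $B$.
\end{example}

\begin{example}[Lieb's theorem]
For $k=1$, every $X\in\mathcal{P}(E_0)$ admits a Gaussian $Z$ with $h(Z)=h(X)$ and $h(BZ)\leq h(BX)$ for all $B$. Hence the supremum of $h(X)-\sum_j d_jh(B_jX)$ may be computed over Gaussians. This is the entropic form \cite{CCE} of Lieb's theorem on the Brascamp--Lieb constant \cite{Lieb}.
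\end{example}

\section{Proof of the Main Result}\label{sec:proof}

The first subsection records the standard facts we use and proves the two lemmas. The second combines the lemmas to prove Theorem \ref{thm:main}, and the third deduces Theorem \ref{thm:AC}.

\subsection{Preliminaries}

\subsubsection{Notation and standard facts}

The positive definite symmetric operators on $E$ are denoted by $\pd(E)$. We write $A\leq C$ (resp.\ $A<C$) if $C-A$ is positive semidefinite (resp.\ definite). If $Y$ has a smooth positive density $p$, its Fisher information matrix is $J(Y):=\EE[\rho(Y)\rho(Y)^T]$, where $\rho=\nabla\log p$.

We use freely the chain rule, the identity $h(LY)=h(Y)+\log|\det L|$ for invertible $L$, and the fact that conditioning reduces entropy. In particular, entropy is subadditive, and it does not decrease when an independent vector is added. We also need the following.
\begin{enumerate}[(a)]
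\item \emph{Maximum entropy.} If $\Cov(Y)\leq K$, then $h(Y)\leq\frac12\log\det(2\pi eK)$, with equality for $Y\sim N(0,K)$.
\item \emph{De Bruijn's identity} \cite{Stam,Rioul}. If $C\in\pd(E)$ and $W\sim N(0,C)$ is independent of $Y$, then
$$
\frac{d}{ds}h(Y+\sqrt{s}\,W)=\frac12\Tr\big(C\,J(Y+\sqrt{s}\,W)\big),\qquad s>0.
$$
(This is the usual case $C=\id$ after a linear change of variables.)
\item \emph{Semicontinuity.} If $Y_n\to Y$ in law and $\sup_n\EE|Y_n|^2<\infty$, then $\limsup_n h(Y_n)\leq h(Y)$.
\end{enumerate}
To see (c), let $\lambda$ be the probability measure with density $ce^{-|y|}$, so that $h(Y)=\EE|Y|-\log c-D(\law(Y)\|\lambda)$. The moment bound gives $\EE|Y_n|\to\EE|Y|$, and the relative entropy $D(\cdot\|\lambda)$ is weakly lower semicontinuous.

\subsubsection{Noise that compensates for a displacement}

Adding a displacement $U$ to $Y$ can destroy a great deal of entropy when $U$ depends on $Y$. Suitably correlated noise limits the loss in all linear images at once. Subscripts denote components in $E_0=\oplus_i E_i$.

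\begin{lemma}\label{lem:noise}
Let $Y,U$ be jointly distributed random vectors in $E_0$. Suppose that $\eta>0$ and $C_i\in\pd(E_i)$ satisfy $\EE[U_iU_i^T]<\eta C_i$ for $1\leq i\leq k$. Then there is a Gaussian vector $W$, independent of $(Y,U)$ and with components $W_i\sim N(0,C_i)$, such that
$$
h\big(B(Y+U+W)\big)\geq h(BY)-\frac{r\eta}{2}\qquad\mbox{for every linear surjection $B:E_0\to\R^r$.}
$$
\end{lemma}

\begin{proof}
Take $W\sim N(0,C)$, where
$$
C:=\eta^{-1}\EE[UU^T]+\bigoplus_{i=1}^k\big(C_i-\eta^{-1}\EE[U_iU_i^T]\big).
$$
This matrix is positive definite, has diagonal blocks $C_i$, and satisfies $\EE[UU^T]\leq\eta C$. So $V:=U+W$ has covariance at most $(1+\eta)C$, and (a) gives
$$
h(BV)\leq h(BW)+\frac r2\log(1+\eta)\leq h(BW)+\frac{r\eta}{2}.
$$
We may assume that $h(BY)$ is finite. Since $h(BV|BY)\geq h(BV|Y,U)=h(BW)$,
$$
h(BY)+h(BW)\leq h(BY,BV)=h(BY+BV,BV)\leq h\big(B(Y+V)\big)+h(BV).
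$$
Combine the last two displays and cancel the finite term $h(BW)$.
\end{proof}

\subsubsection{A heat flow with constant entropy production}

The second lemma concerns a single marginal. Its part (iii) is a matrix form of the familiar bound on transport distance along a diffusion \cite{OV}, and uses the flow map studied in \cite{KM}.

\begin{lemma}\label{lem:flow}
Let $X\in\mathcal{P}(E)$ have covariance $\Sigma$, and let $\epsilon>0$. There is a $C^1$ path $A:[0,\infty)\to\pd(E)$ with $A(0)=\epsilon\id$ for which the laws $\mu(t):=\law(X)*N(0,A(t))$ satisfy the following.
\begin{enumerate}[(i)]
\item $A'(t)>0$ and $A(t)+\Sigma\leq e^t(\epsilon\id+\Sigma)$.
\item $h(\mu(t))=h(\mu(0))+\frac t2\dim(E)$.
\item For $0\leq s<t$ there is a continuous map $u:E\to E$ such that, if $Y\sim\mu(t)$, then
$$
Y+u(Y)\sim\mu(s)\qquad\mbox{and}\qquad \EE[u(Y)u(Y)^T]\leq\frac{t-s}{4}\big(A(t)-A(s)\big).
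$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\sim N(0,\id)$ be independent of $X$. For $A\in\pd(E)$, the density of $X+A^{1/2}G$ is
$$
p_A(y)=\det(2\pi A)^{-1/2}\,\EE[e^{-q/2}],\qquad q:=|A^{-1/2}(y-X)|^2.
$$
It is positive and smooth in $(A,y)$. Its score $\rho_A:=\nabla\log p_A$ satisfies
$$
|A^{1/2}\rho_A(y)|^2=\left|\frac{\EE[A^{-1/2}(y-X)e^{-q/2}]}{\EE[e^{-q/2}]}\right|^2\leq\frac{\EE[qe^{-q/2}]}{\EE[e^{-q/2}]}\leq\EE[q],
$$
by Jensen's inequality and because $e^{-q/2}$ is a decreasing function of $q$. Thus $\rho_A$ grows at most linearly in $y$, locally uniformly in $A$. By dominated convergence, the Fisher information matrix
$$
J_A:=\EE\big[(\rho_A\rho_A^T)(X+A^{1/2}G)\big]
$$
is finite and continuous in $A$. The Cram\'er--Rao inequality states that $J_A\geq(A+\Sigma)^{-1}$.

(i) By Peano's existence theorem, the equation
\begin{align}
A'(t)=J_{A(t)}^{-1},\qquad A(0)=\epsilon\id \label{eq:ode}
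\end{align}
has a solution in $\pd(E)$, which we extend to a maximal interval. Since $0<A'\leq A+\Sigma$, the path $A(t)$ is increasing and $e^{-t}(A(t)+\Sigma)$ is nonincreasing. This proves the stated bounds. It also confines $A(t)$ to a compact subset of $\pd(E)$ for bounded $t$, so the solution exists for all $t\geq0$.

(ii) The function $A\mapsto h(p_A)$ has derivative $\frac12\Tr(CJ_A)$ in each direction $C\in\pd(E)$, by (b) applied to $Y\sim p_{A-s_0C}$ at a small $s=s_0>0$. These directions span the symmetric matrices and $J_A$ is continuous, so the function is $C^1$ with gradient $\frac12J_A$. By \eqref{eq:ode},
$$
\frac{d}{dt}h(\mu(t))=\frac12\Tr\big(A'(t)J_{A(t)}\big)=\frac12\dim(E).
$$

(iii) The densities $p_t:=p_{A(t)}$ solve the heat equation
$$
\partial_tp_t=\tfrac12\dv\big(A'(t)\nabla p_t\big)=-\dv(p_tv_t),\qquad v_t:=-\tfrac12A'(t)\rho_{A(t)}.
$$
The field $v_t(y)$ and its spatial derivatives are continuous in $(t,y)$, and $v_t$ grows at most linearly, locally uniformly in $t$. It therefore generates a flow of diffeomorphisms $(\phi_t)_{t\geq0}$ of $E$ with $\phi_0=\id$. By the last display and Liouville's formula, $p_t(\phi_t(y))\det\nabla\phi_t(y)$ is constant in $t$. So if $\xi_0\sim\mu(0)$, then $\xi_t:=\phi_t(\xi_0)\sim\mu(t)$. By \eqref{eq:ode}, the velocity $\dot\xi_t=v_t(\xi_t)$ satisfies
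$$
\EE[\dot\xi_t\dot\xi_t^T]=\tfrac14A'(t)J_{A(t)}A'(t)=\tfrac14A'(t).
$$
For every $\theta\in E$, Cauchy--Schwarz now gives
$$
\EE\big[(\theta^T(\xi_s-\xi_t))^2\big]\leq(t-s)\int_s^t\EE\big[(\theta^T\dot\xi_\sigma)^2\big]d\sigma=\frac{t-s}{4}\,\theta^T\big(A(t)-A(s)\big)\theta.
$$
Take $u:=\phi_s\circ\phi_t^{-1}-\id$.
\end{proof}

\subsection{Simultaneous comparisons}

Here is the plan. After a long time $\tau$, the $i$th flow is dominated by its Gaussian part, which we write as $e^{\tau/2}Z_i$. At that time we can imitate any coupling $Z$ of the $Z_i$'s, and the dilation gives every linear image a surplus entropy of $\tau/2$ per dimension. We then return to the original marginals by repeatedly taking two steps back with Lemma \ref{lem:flow}(iii) and one step forward with Lemma \ref{lem:noise}. The marginals stay exactly on their flows, and the return trip costs about $\tau/2$ per dimension.

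\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_i:=\Cov(X_i)$. For $\epsilon\in(0,1)$, set $\tau:=\log(1/\epsilon)$, and let $A_i(t)$ and $\mu_i(t)$ be given by Lemma \ref{lem:flow} for $X_i$ and $\epsilon$. Their dependence on $\epsilon$ is suppressed.

\medskip\noindent\emph{Step 1: The Gaussians.}
Put $K_i^\epsilon:=\epsilon A_i(\tau)$. Lemma \ref{lem:flow}(i) gives $0<K_i^\epsilon\leq\epsilon\id+\Sigma_i$. Fix a sequence $\epsilon\to0$ along which each $K_i^\epsilon$ converges to a limit $K_i$, and let $Z_i\sim N(0,K_i)$. By Lemma \ref{lem:flow}(ii) and (a),
$$
h(X_i)\leq h(\mu_i(0))=h(\mu_i(\tau))-\frac\tau2\dim(E_i)\leq\frac12\log\det\big(2\pi e(K_i^\epsilon+\epsilon\Sigma_i)\big).
$$
Passing to the limit shows that $K_i$ is positive definite and that $h(Z_i)\geq h(X_i)$.

\medskip\noindent\emph{Step 2: A coupling at time $\tau$.}
Let $Z\in\Pi(Z_1,\dots,Z_k)$. We may assume that $Z$ is jointly Gaussian, since by (a), replacing its law with $N(0,\Cov(Z))$ preserves the marginals and decreases no $h(BZ)$. Both sides of \eqref{eq:main} equal $-\infty$ when $B$ is not onto, so from now on $B:E_0\to\R^r$ denotes an arbitrary surjection. No choice made below depends on $B$.

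Let $Z^\epsilon:=\big(\bigoplus_i(K_i^\epsilon)^{1/2}K_i^{-1/2}\big)Z$. This Gaussian vector has marginals $N(0,K_i^\epsilon)$, and its covariance tends to that of $Z$. Hence $h(BZ^\epsilon)\to h(BZ)$ in $[-\infty,\infty)$. Take any $\widetilde X\in\Pi(X_1,\dots,X_k)$ independent of $Z$, and define
$$
Y(\tau):=\widetilde X+e^{\tau/2}Z^\epsilon.
$$
Then $Y(\tau)$ has marginals $\mu_i(\tau)$, and
\begin{align}
h(BY(\tau))\geq h(BZ^\epsilon)+\frac{r\tau}{2}. \label{eq:surplus}
\end{align}

\medskip\noindent\emph{Step 3: Two steps back, one step forward.}
Each $A_i'$ is continuous and positive definite on the compact interval $[0,\tau]$. We can therefore take $\delta=\tau/M$, with an integer $M\geq2$ so large that for all $i$,
\begin{align}
A_i(\delta)\leq2\epsilon\id\qquad\mbox{and}\qquad A_i'(s+\delta)<(1+2\epsilon)A_i'(s),\quad 0\leq s\leq\tau-\delta. \label{eq:mesh}
\end{align}
For $t=\tau-\delta,\tau-2\delta,\dots,\delta$ in turn, we construct a vector $Y(t)$ with marginals $\mu_i(t)$ from $Y(t+\delta)$. Put $C_i:=A_i(t)-A_i(t-\delta)>0$. Applying Lemma \ref{lem:flow}(iii) to each component of $Y(t+\delta)$ gives a vector $U$ with $Y_i(t+\delta)+U_i\sim\mu_i(t-\delta)$ and
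$$
\EE[U_iU_i^T]\leq\frac\delta2\big(A_i(t+\delta)-A_i(t-\delta)\big)<(1+\epsilon)\delta\,C_i.
$$
The last inequality holds because integrating \eqref{eq:mesh} over $s\in[t-\delta,t]$ gives $A_i(t+\delta)-A_i(t)<(1+2\epsilon)C_i$. Let $W$ be the noise supplied by Lemma \ref{lem:noise} for $(Y(t+\delta),U)$ and $\eta=(1+\epsilon)\delta$, and set
$$
Y(t):=Y(t+\delta)+U+W.
$$
Its $i$th marginal is $\mu_i(t-\delta)*N(0,C_i)=\mu_i(t)$, as required, and
$$
h(BY(t))\geq h(BY(t+\delta))-\frac r2(1+\epsilon)\delta.
$$
Sum these $M-1$ inequalities and use \eqref{eq:surplus}. The final vector $X^\epsilon:=Y(\delta)$ satisfies
\begin{align}
h(BX^\epsilon)\geq h(BZ^\epsilon)+\frac{r\tau}{2}-\frac r2(1+\epsilon)\tau=h(BZ^\epsilon)-\frac r2\,\epsilon\log\frac1\epsilon. \label{eq:approx}
\end{align}

\medskip\noindent\emph{Step 4: The limit.}
The $i$th marginal of $X^\epsilon$ is $\law(X_i)*N(0,A_i(\delta))$, where $A_i(\delta)\leq2\epsilon\id$. So the vectors $X^\epsilon$ have bounded second moments, and a subsequence converges in law to some $X\in\Pi(X_1,\dots,X_k)$. Along this subsequence, (c) and \eqref{eq:approx} give
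$$
h(BX)\geq\limsup_{\epsilon\to0}h(BX^\epsilon)\geq h(BZ)
$$
for every $B$, which is \eqref{eq:main}. Finally, \eqref{eq:main} for any one coupling $Z$ and $B=\pi_{\{i\}}$ gives $h(X_i)\geq h(Z_i)$. Together with Step 1, this shows that $h(Z_i)=h(X_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AC}}

We first check that the maxima exist. Each constraint set contains the independent coupling. A maximizing sequence has fixed marginals, hence bounded second moments, so a subsequence converges in law to a coupling. This limit satisfies the constraints by (c) applied to the images under each $\pi_S$. It is a maximizer by (c) applied to the images under each $B_j$.

Now take the $Z_i$'s from Theorem \ref{thm:main}. Let $Z$ attain the right side of \eqref{eq:AC}, and let $X$ be a coupling satisfying \eqref{eq:main}. For nonempty $S$, the choice $B=\pi_S$ gives
$$
I_S(X)=\sum_{i\in S}h(Z_i)-h(\pi_SX)\leq I_S(Z)\leq\nu(S),
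$$
so $X\in\Pi(X_1,\dots,X_k;\nu)$. The choices $B=B_j$ give $\sum_jd_jh(B_jX)\geq\sum_jd_jh(B_jZ)$, and \eqref{eq:AC} follows. \qed

\begin{remark}
In \cite{AC} the constraints enter through Lagrange multipliers, and the Gaussians are selected after the multipliers. Here the Gaussians are fixed at the outset, so there is no such dependence to keep track of.
\end{remark}

\section{Application: forward-reverse Brascamp--Lieb inequalities}\label{sec:app}

Aras and Courtade observed that Theorem \ref{thm:AC} implies the following \cite[Section 4]{AC}. In their paper, the case $\nu\equiv+\infty$ is also an input to the proof of Theorem \ref{thm:AC}. Since Section \ref{sec:proof} does not use it, we obtain an independent proof of that case as well.

\begin{corollary}
Fix $\mathbf{d}$, $\mathbf{B}$, $\nu$ and $c_1,\dots,c_k\geq0$. The functional
$$
(X_1,\dots,X_k)\longmapsto\sum_{i=1}^kc_ih(X_i)-\max_{X\in\Pi(X_1,\dots,X_k;\nu)}\sum_{j=1}^md_jh(B_jX)
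$$
has the same supremum over $\prod_i\mathcal{P}(E_i)$ as over $\prod_i\mathcal{G}(E_i)$. If the supremum is attained, then Gaussians attain it.
\end{corollary}

\begin{proof}
Replacing the $X_i$'s by the $Z_i$'s of Theorem \ref{thm:AC} preserves the first sum and does not increase the maximum.
\end{proof}

For $\nu\equiv+\infty$, this is Gaussian optimality in the entropic forward-reverse Brascamp--Lieb inequality \cite{LCCV,CL}, together with the statement on extremizers proved in \cite{AC} by doubling. For $\nu\equiv0$, it gives the Anantharam--Jog--Nair inequality \cite{AJN}.

\section{Closing Remarks}\label{sec:closing}

The rate $A'=J_A^{-1}$ does two jobs in the proof. It makes all marginals gain entropy at the same speed per dimension. It also makes the second moment of the transport velocity a scalar multiple of $A'$, which is why the cost of reversing the flow is bounded in terms of the rank of $B$ alone.

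The construction gives the additional bound $\Cov(Z_i)\leq\Cov(X_i)$, by Step 1. On the other hand, the Gaussians and the coupling arise as subsequential limits, and we make no claim that they are unique. Nor does the argument address the equality cases in \eqref{eq:AC}, or the conditions under which the supremum in Section \ref{sec:app} is finite. For the latter, see \cite{CL,AC}.

\begin{thebibliography}{99}

\bibitem{ANT} B.~Ammari, S.~Nakamura and H.~Tsuji. A Brascamp--Lieb inequality for the Gaussian relative entropy power. arXiv:2612.35500, 2026.

\bibitem{AJN} V.~Anantharam, V.~Jog and C.~Nair. Unifying the Brascamp--Lieb inequality and the entropy power inequality. arXiv:1901.06619, 2019.

\bibitem{AC} E.~Aras and T.~A.~Courtade. Entropy inequalities and Gaussian comparisons. arXiv:2206.14182, 2022.

\bibitem{Blachman} N.~M.~Blachman. The convolution inequality for entropy powers. \emph{IEEE Trans. Inform. Theory}, 11:267--271, 1965.

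\bibitem{Borell} C.~Borell. Diffusion equations and geometric inequalities. \emph{Potential Anal.}, 12:49--71, 2000.

\bibitem{CCE} E.~A.~Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem{Courtade19} T.~A.~Courtade. Transportation proof of an inequality by Anantharam, Jog and Nair. arXiv:1901.10893, 2019.

\bibitem{Courtade26} T.~A.~Courtade. Convex-order minorants and Gaussian correlation inequalities. arXiv:2612.29273, 2026.

\bibitem{CL} T.~A.~Courtade and J.~Liu. Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure, and extremals. \emph{J. Geom. Anal.}, 31:3300--3350, 2021.

\bibitem{Karras} T.~Karras, M.~Aittala, T.~Aila and S.~Laine. Elucidating the design space of diffusion-based generative models. \emph{Advances in Neural Information Processing Systems}, 35, 2022.

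\bibitem{KM} Y.-H.~Kim and E.~Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.}, 354:827--862, 2012.

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:885--899, 2013.

\bibitem{Lieb} E.~H.~Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.}, 102:179--208, 1990.

\bibitem{LCCV} J.~Liu, T.~A.~Courtade, P.~W.~Cuff and S.~Verd\'u. A forward-reverse Brascamp--Lieb inequality: entropic duality and Gaussian optimality. \emph{Entropy}, 20(6):418, 2018.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400, 2000.

\bibitem{Rioul} O.~Rioul. Information theoretic proofs of entropy power inequalities. \emph{IEEE Trans. Inform. Theory}, 57:33--55, 2011.

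\bibitem{RZ} O.~Rioul and R.~Zamir. Equality in the matrix entropy-power inequality and blind separation of real and complex sources. \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2019.

\bibitem{Stam} A.~J.~Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control}, 2:101--112, 1959.

\bibitem{ZF} R.~Zamir and M.~Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Trans. Inform. Theory}, 39:1723--1728, 1993.

\bibitem{Zhang} Y.~Zhang. On the heat semigroup approach to the geometric forward-reverse Brascamp--Lieb inequality. arXiv:2503.13758, 2025.

\end{thebibliography}

\end{document}
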